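\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\ol}{\overline}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Renormings with the generalised UMIP]{Renormings with the Generalised Uniform Mazur Intersection Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B20; Secondary 46B03}

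\begin{abstract}
Let $\C$ be a compatible class of bounded sets in a separable Banach space $X$. We show that every norm with the strong $\C$-MIP is a limit of norms with the strong $\C$-UMIP. The limits of norms of either kind are exactly the norms whose dual ball is separable for uniform convergence on the members of $\C$. A non-separable version holds as well.

It follows that every space with separable dual and every reflexive space can be renormed to have the uniform Mazur intersection property (UMIP), and that every Banach space is isometric to a $1$-complemented subspace of a space with the UMIP. Thus the long-standing question whether the UMIP implies superreflexivity has a negative answer.
\end{abstract}

\maketitle

\section{Introduction}

The Mazur Intersection Property (MIP) of a Banach space $X$ goes back to \cite{Ma}. It asks the following:
\begin{quote}
\emph{A point outside a closed bounded convex set lies outside some closed ball that contains the set.}
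\end{quote}
Giles, Gregory and Sims \cite{GGS} described the MIP through the w*-denting points of the dual ball and through the duality map, and Chen and Lin \cite{CL} did so through w*-semidenting points. A separable space has an equivalent norm with the MIP exactly when its dual is separable. Jim\'enez Sevilla and Moreno \cite{JM} obtained MIP renormings from large biorthogonal systems, and deduced that every Banach space embeds isometrically in a space with the MIP.

In the uniform version (UMIP), due to Whitfield and Zizler \cite{WZ}, the radius of the separating ball is controlled by the diameter of the set and its distance from the point. Bandyopadhyay, Ganesh and Gothwal \cite{BGG} characterised it by uniformly w*-semidenting points. Uniformly smooth spaces have the UMIP, so every superreflexive space can be renormed to have it. Whether the UMIP conversely implies superreflexivity is recorded as a long-standing open question in \cite{Go, BG2}. Gothwal \cite{Go} proved that a slightly stronger property is equivalent to uniform convexity of $X^*$. Bandyopadhyay and Gothwal \cite{BG2} proved that the UMIP norms on a space are residual, provided there is at least one.

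One may also separate only the sets of a prescribed class $\C$; see \cite{Ba, Va}. Building on Vanderwerff \cite{Va}, Bandyopadhyay and Gothwal \cite{BG} studied the strong $\C$-MIP and introduced the strong $\C$-UMIP. Their main theorem \cite[Theorem 3.5]{BG} gives four conditions equivalent to the strong $\C$-MIP. One of them is that every $f\in S(X^*)$ can be approximated, uniformly on any $C\in\C$, by a whole w*-slice of $B(X^*)$. The depth of this slice depends on $f$, on $C$ and on the accuracy.

In this paper, we show that after an arbitrarily small change of the norm the depth depends on the accuracy alone, and the slices are even small in norm. All that is needed for this is a density condition on $B(X^*)$, which is also necessary (Theorem~\ref{main}). The result holds for every compatible class in a separable space, and under an additional hypothesis in non-separable spaces. The change of norm cannot be avoided for any class $\C$.

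For the class of all bounded sets, we find that a weakly compactly generated (WCG) space has a UMIP renorming if and only if $\dens X^*=\dens X$. In particular, $c_0$ has one, which answers the question above. We also obtain the uniform version of the embedding theorem of \cite{JM}. For the class $\W$ of relatively weakly compact sets, every WCG space can be renormed to have the strong $\W$-UMIP.

Several ingredients have earlier sources. Labelling a dense set of functionals by a biorthogonal system is the idea behind \cite{JM}. Adjoining uniformly exposed points to a ball is familiar from Schachermayer's property $\alpha$ \cite{Sc}. Baire category was applied to MIP and UMIP norms in \cite{Ge, BG2}. Lemma~\ref{ramsey} is a variant of Ramsey arguments of Brunel and Sucheston \cite{BS} and Odell \cite{Od}. The new step is Lemma~\ref{select}, which produces the labels with a margin that is independent of the functional.

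The final section collects the resulting implications, together with examples.

\section{Preliminaries}

All spaces are real, and $X$ is an infinite dimensional Banach space, with closed unit ball $B(X)$ and unit sphere $S(X)$. We write $\dens$ for the norm density character, and $\co$ and $\aco$ for the convex and absolutely convex hulls. For $x\in S(X)$ and $0<\del<1$, the w*-slice of depth $\del$ is
\[
S(B(X^*),x,\del)=\{g\in B(X^*): g(x)>1-\del\}.
\]
For a bounded set $C\subseteq X$ and $f\in X^*$, put $\|f\|_C=\sup_{x\in C}|f(x)|$ and $B_C(f,\e)=\{g\in X^*:\|g-f\|_C<\e\}$. An infinite family $(x_\beta)_{\beta\in\Delta}$ in $X$ is \emph{weakly null} if $(f(x_\beta))_\beta\in c_0(\Delta)$ for all $f\in X^*$.

\begin{definition}[\cite{BG}]
A non-empty class $\C$ of bounded subsets of $X$ is \emph{compatible} if it is stable under translations, scalar multiples, adjoining a point, closed absolutely convex hulls, subsets and finite unions.
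\end{definition}

From now on $\C$ is such a class, and $\tau$ is the topology on $X^*$ given by the seminorms $\|\cdot\|_C$, $C\in\C$. It lies between the w* and norm topologies, and the sets $B_C(f,\e)$ form a neighbourhood base at $f$. The main examples are the class $\B$ of all bounded sets and the class $\W$ of relatively weakly compact sets. If $\C\subseteq\W$, then by the Mackey--Arens theorem a convex subset of $X^*$ has the same closure for $\tau$ as for the w* topology.

\begin{definition}[\cite{BG}]
\begin{enumerate}[(a)]
\item $X$ has the \emph{strong $\C$-MIP} if $\ol{C+\beta B(X)}$ is an intersection of closed balls whenever $C\in\C$ is closed and convex and $\beta\ge0$.
\item $X$ has the \emph{strong $\C$-UMIP} if for all $0<\eta<\e$ and $M\ge2$ there is $R>0$ with the following property. Each closed convex $C\in\C$ of diameter at most $M$ with $d(0,C)\ge\e$ lies in a closed ball of radius at most $R$ whose distance from $0$ exceeds $\eta$.
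\end{enumerate}
\end{definition}

For $\C=\B$ these are the MIP and the UMIP. We use both properties only through the following result.

\begin{theorem}[{\cite[Theorems 3.5 and 4.2]{BG}}]\label{known}
\begin{enumerate}[(a)]
\item $X$ has the strong $\C$-MIP if and only if for all $f\in S(X^*)$, $C\in\C$ and $\e>0$, the set $B_C(f,\e)$ contains a w*-slice of $B(X^*)$.
\item $X$ has the strong $\C$-UMIP if and only if for each $\e>0$ there is $\del>0$ such that, for all $f\in S(X^*)$ and all $C\in\C$ with $C\subseteq B(X)$, the set $B_C(f,\e)$ contains a w*-slice of $B(X^*)$ of depth $\del$.
\end{enumerate}
\end{theorem}

For an equivalent norm $p$ on $X$, let $p^*$ be the dual norm and $B_p^*$ its closed unit ball. The equivalent norms form a complete metric space under
\[
\rho(p,p')=\log\min\{\lambda\ge1:\lambda^{-1}p\le p'\le\lambda p\}.
\]
Limits of norms and category statements refer to this metric.

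\begin{definition}
Let $Y$ be a closed subspace of $X^*$.
\begin{enumerate}[(a)]
\item $\NN(Y)$ is the set of equivalent norms $p$ such that $B_p^*\cap Y$ is $\tau$-dense in $B_p^*$.
\item $\U_\e(Y)$ is the set of $p\in\NN(Y)$ for which there is $\del\in(0,1)$ with the following property. For each $f\in Y$ with $p^*(f)=1$ there is $x\in X$ with $p(x)=1$ such that
\[
g\in B_p^*,\quad g(x)>1-\del\quad\Longrightarrow\quad p^*(g-f)<\e.
\]
\item $\U(Y)=\bigcap_{\e>0}\U_\e(Y)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{basic}
\begin{enumerate}[(a)]
\item $\NN(Y)$ is closed.
\item $\U_\e(Y)$ lies in the interior of $\U_{2\e}(Y)$ relative to $\NN(Y)$.
\item Every $p\in\U(Y)$ has the strong $\C$-UMIP.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$: Let $p$ be a limit of norms in $\NN(Y)$, and let $H$ be the $\tau$-closure of $B_p^*\cap Y$. Given $\lambda>1$, take $p'\in\NN(Y)$ with $\rho(p,p')\le\log\lambda$. Then $\lambda^{-1}B_p^*\subseteq B_{p'}^*\subseteq\lambda H$. Since $H$ is norm closed, letting $\lambda\to1$ gives $B_p^*\subseteq H$.

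$(b)$: Let $\del$ witness $p\in\U_\e(Y)$. Choose $\lambda>1$ with
\[
(1-\del/2)\lambda^{-2}>1-\del,\qquad 2(\lambda-1)+\lambda\e<2\e.
\]
Let $p'\in\NN(Y)$ satisfy $\rho(p,p')\le\log\lambda$, and let $f\in Y$ with $p'^*(f)=1$. Take the vector $x$ associated with $f_0=f/p^*(f)$, and put $x'=x/p'(x)$. If $g\in B_{p'}^*$ and $g(x')>1-\del/2$, then $g/\lambda\in B_p^*$ and $g(x)/\lambda>1-\del$. Hence
\[
p'^*(g-f)\le p'^*(g-g/\lambda)+\lambda p^*(g/\lambda-f_0)+p'^*(f_0-f)<2(\lambda-1)+\lambda\e<2\e.
\]

$(c)$: We work in the norm $p$. Given $\e>0$, let $\del$ witness $p\in\U_{\e/2}(Y)$. Any $f\in S(X^*)$ is the $\tau$-limit of a net in $B(Y)$. By w*-lower semicontinuity the norms along this net tend to $1$, so $S(Y)$ is $\tau$-dense in $S(X^*)$. If $C\in\C$ and $C\subseteq B(X)$, choose $f_0\in S(Y)$ with $\|f-f_0\|_C<\e/2$. The slice of depth $\del$ associated with $f_0$ lies in $B_C(f,\e)$, and Theorem~\ref{known}$(b)$ applies.
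\end{proof}

\section{Null systems and uniformly semidenting points}

In this section $Y$ is a closed subspace of $X^*$.

\begin{definition}
A \emph{null system} for $Y$ is an infinite biorthogonal system $(e_\alpha,e_\alpha^*)_{\alpha\in\Lambda}$ in $X\times Y$ such that
\begin{enumerate}[(i)]
\item both $(e_\alpha)$ and $(e_\alpha^*)$ are bounded;
\item $|\Lambda|\ge\dens Y$;
\item $(f(e_\alpha))_\alpha\in c_0(\Lambda)$ for every $f\in Y$.
\end{enumerate}
Write $E=\{e_\alpha:\alpha\in\Lambda\}$. The system is \emph{admissible} if $\C\subseteq\W$ or $E\in\C$.
\end{definition}

These notions do not depend on the choice of an equivalent norm. Our first lemma will let us change several coordinates of a functional at a cost that does not grow with their number.

\begin{lemma}\label{ramsey}
Let $(x_n)$ be a sequence in $\frac12B(X)$, let $r\in\N$ and let $\eta>0$. There are $n_1<n_2<\cdots$ such that the vectors $d_k=x_{n_{2k}}-x_{n_{2k-1}}$ have the following property. For every $f\in B(Y)$ and $F\subseteq\N$ with $|F|\le r$, there is $h\in B(Y)$ with
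\[
|h(d_k)-f(d_k)|\le\eta\quad(k\in F),\qquad |h(d_k)|\le\eta\quad(k\notin F).
\]
\end{lemma}

\begin{proof}
Partition $[-\frac12,\frac12]$ into finitely many intervals of length at most $\eta/2$. Fix $1\le s\le r$. For a set $G=\{m_1<\dots<m_{2s}\}\subseteq\N$ and a tuple $\pi=(J_1,\dots,J_{2s})$ of these intervals, choose $h_{G,\pi}\in B(Y)$ with $h_{G,\pi}(x_{m_i})\in J_i$ for all $i$. If there is no such functional, put $h_{G,\pi}=0$.

Colour each set $H=\{m_0<\dots<m_{2s}\}$ by the map that sends $(\pi,i)$ to the interval containing $h_{H\setminus\{m_i\},\pi}(x_{m_i})$. There are finitely many colours. Applying Ramsey's theorem for $s=1,\dots,r$ in turn, we get a set $\{n_1<n_2<\cdots\}$ that is homogeneous for all $r$ colourings.

If $F=\emptyset$, take $h=0$. Otherwise let $G=\{n_{2k-1},n_{2k}:k\in F\}$, let $\pi$ list the intervals containing $f(x_m)$, $m\in G$, and put $h=h_{G,\pi}$. The estimate for $k\in F$ is immediate. If $k\notin F$, then $n_{2k-1}$ and $n_{2k}$ have the same number of predecessors in $G$. The sets $G\cup\{n_{2k-1}\}$ and $G\cup\{n_{2k}\}$ have the same colour, so $h(x_{n_{2k-1}})$ and $h(x_{n_{2k}})$ lie in the same interval.
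\end{proof}

The next lemma is the source of all the uniformity in this paper.

\begin{lemma}\label{select}
Suppose $Y$ has a null system, and let $0<\e<1$. There are $\gamma\in(0,1)$ and an infinite family $(D_i)_{i\in I}$ of finite symmetric subsets of $B(X)$, all contained in one multiple of $\aco(E)$, such that the seminorms $q_i=\|\cdot\|_{D_i}$ have the following property. For each $f\in S(Y)$, there are at least $|\Lambda|$ indices $i\in I$ for which some $g\in Y$ satisfies
\begin{equation}\label{margin}
\|g-f\|\le\e\quad\text{and}\quad q_i(g)\ge q_{i'}(g)+\gamma\ \text{ for all } i'\ne i.
\end{equation}
\end{lemma}

\begin{proof}
After rescaling, we may assume $\|e_\alpha\|\le\frac12$ and $\|e_\alpha^*\|\le M$, where $M\ge2$. Identify $\Lambda$ with $\N\times(\Gamma\cup\{0\})$, where $0\notin\Gamma$ and $|\Gamma|=|\Lambda|$. Then
\begin{equation}\label{null}
\lim_{n\to\infty}\ \sup_{\alpha\in\Gamma\cup\{0\}}|f(e_{n,\alpha})|=0\qquad(f\in Y).
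\end{equation}
Put $t=\e/3$, $\theta=\e/(3M)$ and $\lambda=t\theta/2$. Fix an integer $r\ge1+1/\lambda$, and put
\[
\mu=\frac{\e}{3Mr^2},\qquad \eta=\frac{\mu}{8},\qquad c=\frac{\mu}{16},\qquad \gamma=\frac{c^{r+1}\mu}{4}.
\]
Apply Lemma~\ref{ramsey} to $x_n=e_{n,0}$, $r$ and $\eta$, and set $d_k^*=e^*_{n_{2k},0}$. The pairs $(d_k,d_k^*)$, together with the pairs $(e_{n,\alpha},e_{n,\alpha}^*)$ for $\alpha\in\Gamma$, form a biorthogonal system. Also $\|d_k\|\le1$.

Let $I$ consist of the tuples $i=(l_1,\dots,l_r,\beta)$ with $l_1<\dots<l_r$ in $\N$ and $\beta\in\Gamma$. Let $D_i$ be the set of all vectors $\sum_{j=1}^r\pm c^jd_{l_j}\pm c^{r+1}e_{l_r,\beta}$. Then $D_i\subseteq B(X)\cap2\aco(E)$, and
\begin{equation}\label{qi}
q_i(g)=\sum_{j=1}^rc^j|g(d_{l_j})|+c^{r+1}|g(e_{l_r,\beta})|.
\end{equation}
Now fix $f\in S(Y)$.

\smallskip
\emph{Step 1: the choice of $k_1<\dots<k_r$.}
The numbers $a_k=|f(d_k)|$ lie in $[0,1]$ and tend to $0$. Put $k_0=0$, and write $m_j=\max_{k>k_j}a_k$ once $k_j$ is defined. As long as $m_{j-1}>\theta$, let $k_j$ be the largest $k>k_{j-1}$ with $a_k\ge m_{j-1}-\lambda$. It exists because $m_{j-1}-\lambda>\theta/2$. We have
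\begin{equation}\label{drop}
m_j<m_{j-1}-\lambda\le a_{k_j}\le m_{j-1}.
\end{equation}
So the process stops at some $s$ with $0\le s\le1/\lambda$ and $m_s\le\theta$. In particular $s+1\le r$.

Let $h\in B(Y)$ be given by Lemma~\ref{ramsey} for $f$ and $F=\{k_1,\dots,k_s\}$. By \eqref{null}, there is $k_{s+1}>k_s$ such that
\[
a_k\le\eta,\quad |f(e_{k,\alpha})|\le\eta,\quad |h(e_{k,\alpha})|\le\eta\qquad(k\ge k_{s+1},\ \alpha\in\Gamma).
\]
Choose the remaining integers $k_{s+1}<\dots<k_r$ arbitrarily, and define
\[
w_j=(1+t)a_{k_j}\ \ (j\le s),\qquad w_{s+1}=m_s,\qquad w_j=0\ \ (j>s+1).
\]
By \eqref{drop}, $w_1\ge\dots\ge w_r\ge0$. For $j\le s$ we have $ta_{k_j}\ge t\theta/2=\lambda$, and so $w_j\ge m_{j-1}$. Considering the cases $j\le s$, $j=s+1$ and $j>s+1$, we get
\begin{equation}\label{tail}
a_k\le w_j+\eta\qquad(1\le j\le r,\ k>k_{j-1}).
\end{equation}

\smallskip
\emph{Step 2: the perturbation.}
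Let $\sigma_j$ be the sign of $f(d_{k_j})$ for $j\le s$, and let $\sigma_j=1$ for $j>s$. For an arbitrary $\alpha\in\Gamma$, put
\[
g=f+th+m_sd^*_{k_{s+1}}+\mu\sum_{j=1}^r(r+1-j)\sigma_jd^*_{k_j}+\mu e^*_{k_r,\alpha}.
\]
Then $g\in Y$ and $\|g-f\|\le t+\theta M+\mu Mr^2=\e$. Write $b_k=|g(d_k)|$. By biorthogonality and the choice of $h$,
\[
\big|b_{k_j}-w_j-\mu(r+1-j)\big|\le2\eta\qquad(1\le j\le r),
\]
while $b_k\le a_k+\eta$ for $k\notin\{k_1,\dots,k_r\}$.

Suppose $k>k_{j-1}$ and $k\ne k_j$. Then $b_k\le w_j+\mu(r-j)+2\eta$. This follows from the monotonicity of $(w_l)$ if $k=k_l$ with $l>j$, and from \eqref{tail} otherwise. As $4\eta=\mu/2$, we obtain
\begin{equation}\label{gap1}
b_k\le b_{k_j}-\mu/2\qquad(k>k_{j-1},\ k\ne k_j).
\end{equation}
Moreover $|g(e_{k_r,\alpha})|\ge\mu-2\eta$, and $|g(e_{k_r,\beta})|\le2\eta$ for $\beta\in\Gamma\setminus\{\alpha\}$. Hence
\begin{equation}\label{gap2}
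|g(e_{k_r,\beta})|\le|g(e_{k_r,\alpha})|-\mu/2\qquad(\beta\in\Gamma\setminus\{\alpha\}).
\end{equation}

\smallskip
\emph{Step 3: the margin.}
Let $i=(k_1,\dots,k_r,\alpha)$ and $i'\ne i$. Let $j\le r+1$ be the first place at which these tuples differ. In \eqref{qi}, the terms of $q_i(g)$ and $q_{i'}(g)$ before the $j$-th agree. By \eqref{gap1} or \eqref{gap2}, the $j$-th term of $q_i(g)$ exceeds that of $q_{i'}(g)$ by at least $c^j\mu/2$. Since $\|g\|\le2$, the later terms of $q_{i'}(g)$ add up to at most $4c^{j+1}=c^j\mu/4$. Therefore
\[
q_i(g)-q_{i'}(g)\ge c^j\mu/4\ge\gamma.
\]
Distinct $\alpha\in\Gamma$ give distinct indices $i$, so the proof is complete.
\end{proof}

We now turn these margins into slices.

\begin{lemma}\label{perturb}
Suppose $Y$ has an admissible null system. Let $p\in\NN(Y)$ and $0<\e\le1/4$. Then there is $p'\in\U_{9\e}(Y)$ such that $p'\le p\le(1+\e)p'$ and $p'^*=p^*$ on $Y\cap E^\perp$.
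\end{lemma}

\begin{proof}
We write $\|\cdot\|$ for $p$ and $p^*$, and apply Lemma~\ref{select} in this norm. Put
\[
q=\sup_{i\in I}q_i,\qquad N=\|\cdot\|+\e q,\qquad B_N=\{f\in X^*:N(f)\le1\},\qquad \del=\e\gamma/2.
\]
Then $N$ is a w*-lower semicontinuous norm on $X^*$, and $\|\cdot\|\le N\le(1+\e)\|\cdot\|$.

\smallskip
\emph{Step 1: the new ball.}
Let $(f_\xi)_{\xi<\kappa}$ be dense in $S(Y)$, where $\kappa=\dens Y$ is viewed as an initial ordinal. Since $\kappa\le|\Lambda|$, we can choose by transfinite recursion \emph{distinct} indices $i_\xi$ and functionals $g_\xi\in Y$ that satisfy \eqref{margin} for $f_\xi$. In particular, $q(g_\xi)=q_{i_\xi}(g_\xi)\ge\gamma$. Put
\[
h_\xi=\frac{g_\xi}{N(g_\xi)-\e\gamma}.
\]
The denominator lies between $\|g_\xi\|$ and $(1+\e)\|g_\xi\|$, so $1-\e\le\|h_\xi\|\le1$. By \eqref{margin}, and because $N(g_\xi)\le(1+\e)^2\le2$,
\begin{equation}\label{spike}
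N(h_\xi)\ge1+\del,\qquad \|h_\xi\|+\e q_i(h_\xi)\le1\quad(i\ne i_\xi).
\end{equation}
Let
\[
L=B_N\cup\{\pm h_\xi:\xi<\kappa\},\qquad K=\ol{\co}^{\,w^*}(L\cap Y).
\]
Since $B(Y)$ is w*-dense in $B(X^*)$, we have $(1+\e)^{-1}B(X^*)\subseteq K\subseteq B(X^*)$. Thus $K=B_{p'}^*$ for a norm $p'$ with $p'\le p\le(1+\e)p'$. As $q$ vanishes on $E^\perp$, the set $K$ contains $B(Y)\cap E^\perp$. Hence $p'^*=p^*$ on $Y\cap E^\perp$.

\smallskip
\emph{Step 2: the slices.}
Fix $\xi$. Choose $y\in B(X)$ with $h_\xi(y)>\|h_\xi\|-\del/2$, and $u\in D_{i_\xi}$ with $h_\xi(u)=q(h_\xi)$. Put $z=y+\e u$ and $a=h_\xi(z)$. By \eqref{spike}, $1+\del/2<a\le2$. Every $g\in X^*$ satisfies $g(z)\le\|g\|+\e q_{i_\xi}(g)$. The indices $i_\zeta$ are distinct and $-h_\xi(z)<0$, so \eqref{spike} gives
\begin{equation}\label{expose}
g(z)\le1\qquad(g\in L\setminus\{h_\xi\}).
\end{equation}
Let $K'$ be the w*-closed convex hull of $(L\cap Y)\setminus\{h_\xi\}$. It is w*-compact, so $K=\co(K'\cup\{h_\xi\})$. It follows that $p'(z)=a$.

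Put $x=z/a$, and let $g\in K$ satisfy $g(x)>1-\e\del/4$. Write $g=(1-s)h_\xi+sg'$ with $g'\in K'$ and $0\le s\le1$. By \eqref{expose},
\[
g(x)\le1-\frac{s(a-1)}{a}\le1-\frac{s\del}{4}.
\]
So $s<\e$, and $p'^*(g-h_\xi)\le2s<2\e$.

Now let $f\in Y$ with $p'^*(f)=1$. Then $1-\e\le\|f\|\le1$. Choose $\xi$ such that $f_\xi$ is within $\e$ of $f/\|f\|$. Since $h_\xi$ is a positive multiple of $g_\xi$, we have $\|g_\xi-h_\xi\|=\big|\|g_\xi\|-\|h_\xi\|\big|\le2\e$. Hence $\|f-h_\xi\|\le5\e$, and $p'^*(f-h_\xi)\le7\e$. The slice found above therefore lies in the open $p'^*$-ball of radius $9\e$ about $f$. Its depth $\e\del/4$ does not depend on $f$.

\smallskip
\emph{Step 3: $p'\in\NN(Y)$.}
If $\C\subseteq\W$, then the convex set $\co(L\cap Y)$ is $\tau$-dense in its w*-closure $K$, and we are done. So assume $E\in\C$. Then $q$ is $\tau$-continuous, being dominated by a multiple of $\|\cdot\|_E$. Let $H$ be the $\tau$-closure of $K\cap Y$. It is convex and norm closed. We must show that $K\subseteq H$.

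First, $L\subseteq H$. Clearly $\pm h_\xi\in H$. If $f\in B_N$, choose a net $(f_\nu)$ in $\|f\|B(Y)$ that $\tau$-converges to $f$. Then $\limsup N(f_\nu)\le1$. So the functionals $f_\nu/\max\{1,N(f_\nu)\}$, which belong to $B_N\cap Y$, also $\tau$-converge to $f$.

Next, $L$ is w*-compact. For each $i\in I$, by \eqref{spike}, all but at most two points of $L$ belong to the w*-closed set $\{g:\|g\|+\e q_i(g)\le1\}$. A point of $\ol{L}^{\,w^*}\setminus L$ would therefore lie in all these sets, and hence in $B_N\subseteq L$, which is absurd. Moreover, by \eqref{expose}, each point of $L\setminus B_N$ is w*-isolated in $L$.

Every $f\in K$ is thus the barycentre of a Radon probability measure $m$ on $L$ \cite[Proposition 1.2]{Ph}. Compact subsets of $L\setminus B_N$ are finite, so the restriction of $m$ to this set is carried by countably many points. Hence
\[
f=m(B_N)f_0+\sum_{h\in L\setminus B_N}m(\{h\})\,h
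\]
for some $f_0\in B_N$, and the series converges in norm. So $f$ is in the norm closure of $\co(L)$, and therefore in $H$.
\end{proof}

\begin{theorem}\label{generic}
Suppose $Y$ has an admissible null system, and let $p_0\in\NN(Y)$.
\begin{enumerate}[(a)]
\item $\U(Y)$ contains a dense $G_\del$ subset of $\NN(Y)$.
\item There is $p\in\U(Y)$ with $p\le p_0$ and $p^*=p_0^*$ on $Y\cap E^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal M$ be either $\NN(Y)$ or the set
\[
\{p\in\NN(Y):p\le p_0,\ p^*=p_0^*\text{ on }Y\cap E^\perp\}.
\]
By Lemma~\ref{basic}$(a)$, $\mathcal M$ is a non-empty complete metric space. If $p\in\mathcal M$, then the norm $p'$ of Lemma~\ref{perturb} is again in $\mathcal M$. Taking $\e$ small in that lemma, we see that $\mathcal M\cap\U_{1/(2n)}(Y)$ is dense in $\mathcal M$ for each $n\in\N$. By Lemma~\ref{basic}$(b)$, $\U_{1/n}(Y)$ contains a dense open subset of $\mathcal M$. Baire's theorem gives both assertions.
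\end{proof}

\section{Strong $\C$-MIP and strong $\C$-UMIP}

It remains to find null systems. We treat the countable and uncountable cases separately.

\begin{lemma}\label{count}
Let $Y_0\subseteq X^*$ be a separable closed subspace such that $B(Y_0)$ is $\tau$-dense in $B(X^*)$. Then some closed subspace $Y\supseteq Y_0$ has an admissible null system.
\end{lemma}

\begin{proof}
It suffices to find a bounded biorthogonal system $(e_n,e_n^*)_{n\in\N}$ with $f(e_n)\to0$ for all $f\in Y_0$, such that $\C\subseteq\W$ or $\{e_n\}\in\C$. We can then take $Y=\ol{\spn}(Y_0\cup\{e_n^*:n\in\N\})$.

Case I: every member of $\C$ is relatively compact, so that $\C\subseteq\W$.

Let $(f_n)$ be dense in $Y_0$. Suppose $e_k$ and $e_k^*$ have been chosen for $k<n$, and let $F=\spn\{e_k:k<n\}$. Take a finite set $\Phi\subseteq S(X^*)$ with $\max_{\phi\in\Phi}|\phi(y)|\ge\|y\|/2$ for $y\in F$. Choose $e_n\in S(X)$ annihilated by $\Phi$ and by $f_k$ and $e_k^*$ for all $k<n$. For $y\in F$,
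\[
\|y+e_n\|\ge\max\{\|y\|/2,\,1-\|y\|\}\ge1/3.
\]
So there is $e_n^*\in F^\perp$ with $e_n^*(e_n)=1$ and $\|e_n^*\|\le3$. This system is as required.

Case II: some $A\in\C$ is not relatively compact.

Choose $(a_n)$ in $A$ with $\inf_{n\ne m}\|a_n-a_m\|>0$. Passing to a subsequence, we may assume that $(f(a_n))$ converges for each $f\in Y_0$. The vectors $v_n=a_{2n}-a_{2n-1}$ are bounded away from $0$, and $\{v_n\}\subseteq2\aco(A)$ belongs to $\C$. Each $f\in Y_0$ satisfies $f(v_n)\to0$. Since $Y_0$ is $\tau$-dense, so does each $f\in X^*$. By the Bessaga--Pe\l czy\'nski selection principle \cite{BP}, the seminormalised weakly null sequence $(v_n)$ has a basic subsequence $(e_n)$. Let $(e_n^*)$ be Hahn--Banach extensions of its coefficient functionals.
\end{proof}

\begin{lemma}\label{uncount}
Let $\kappa$ be an uncountable cardinal, and let $(x_\beta)_{\beta\in\Delta}$ be a weakly null family of non-zero vectors with $|\Delta|\ge\kappa$. Let $Y_0\subseteq X^*$ be a subspace with $\dens Y_0\le\kappa$. Then some closed subspace $Y\supseteq Y_0$ has a null system with $E\subseteq\{x_\beta/\|x_\beta\|:\beta\in\Delta\}$.
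\end{lemma}

\begin{proof}
Let $(f_\xi)_{\xi<\kappa}$ be dense in $Y_0$, and put $\Delta_m=\{\beta:\|x_\beta\|\ge1/m\}$. For $\xi<\kappa$, let $\kappa_\xi=\max\{|\xi|,\aleph_0\}$, which is less than $\kappa$. Let $m(\xi)$ be the least $m$ with $|\Delta_m|>\kappa_\xi$. The function $m(\cdot)$ is non-decreasing.

Suppose $e_\zeta$ and $e_\zeta^*$ have been chosen for $\zeta<\xi$, and let $F=\spn\{e_\zeta:\zeta<\xi\}$. Take a set $\Phi\subseteq X^*$ of cardinality at most $\kappa_\xi$ that contains $f_\zeta$ and $e_\zeta^*$ for all $\zeta<\xi$, as well as a subset of $S(X^*)$ that is $1$-norming for $F$. Each functional vanishes at all but countably many $x_\beta$. So $\Phi$ annihilates $x_\beta$ for some $\beta\in\Delta_{m(\xi)}$. Put $e_\xi=x_\beta/\|x_\beta\|$. For $y\in F$,
\[
\|y+e_\xi\|\ge\max\{\|y\|,\,1-\|y\|\}\ge1/2.
\]
So there is $e_\xi^*\in F^\perp$ with $e_\xi^*(e_\xi)=1$ and $\|e_\xi^*\|\le2$.

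The resulting system is biorthogonal and bounded. The functional $f_\zeta$ vanishes at $e_\xi$ for $\xi>\zeta$, and the vectors $e_\xi$ with $\xi\le\zeta$ come from distinct elements of $\Delta_{m(\zeta)}$. Hence $(f_\zeta(e_\xi))_\xi\in c_0(\kappa)$. Thus we have a null system for $Y=\ol{\spn}(Y_0\cup\{e_\xi^*:\xi<\kappa\})$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\C$ be a compatible class in $X$. Assume one of the following:
\begin{enumerate}[(i)]
\item $X$ is separable;
\item some member of $\C$ is a weakly null family of $\dens X$ unit vectors;
\item $X$ is WCG, and $\C=\B$ or $\C\subseteq\W$.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}[(a)]
\item The norm of $X$ is a limit of norms with the strong $\C$-UMIP.
\item The norm of $X$ is a limit of norms with the strong $\C$-MIP.
\item $B(X^*)$ has a $\tau$-dense subset of cardinality at most $\dens X$.
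\item There is a closed subspace $Y\subseteq X^*$ such that the norm of $X$ is a limit of norms in $\U(Y)$.
\end{enumerate}
In particular, $X$ has an equivalent norm with the strong $\C$-MIP if and only if it has one with the strong $\C$-UMIP.
\end{theorem}

\begin{proof}
$(d)\implies(a)$ is Lemma~\ref{basic}$(c)$, and $(a)\implies(b)$ follows from Theorem~\ref{known}.

$(b)\implies(c)$: Let $p_n\to\|\cdot\|$, where each $p_n$ has the strong $\C$-MIP. Take a dense subset of the $p_n$-unit sphere of cardinality at most $\dens X$. Choose a support functional at each of its points, and call the resulting set $\Phi_n$. Every w*-slice of $B_{p_n}^*$ meets $\Phi_n$. By Theorem~\ref{known}$(a)$, $\Phi_n$ is $\tau$-dense in the $p_n^*$-unit sphere.

Let $Y=\ol{\spn}\bigcup_n\Phi_n$. Then $\dens Y\le\dens X$, and $p_n\in\NN(Y)$ for all $n$. By Lemma~\ref{basic}$(a)$, $\|\cdot\|\in\NN(Y)$. So any norm dense subset of $B(Y)$ is $\tau$-dense in $B(X^*)$.

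$(c)\implies(d)$: Let $Y_0$ be the closed linear span of the set in $(c)$. Then $\dens Y_0\le\dens X$, and $\|\cdot\|\in\NN(Y)$ for every closed subspace $Y\supseteq Y_0$. By Theorem~\ref{generic}$(a)$, it is enough to find such a $Y$ with an admissible null system.

If $X$ is separable, Lemma~\ref{count} provides it. So let $\kappa=\dens X$ be uncountable. Under $(ii)$, apply Lemma~\ref{uncount} to the given family; then $E\in\C$.

Under $(iii)$, the Amir--Lindenstrauss theorem \cite{AL} gives a bounded injective w*-to-weak continuous operator from $X^*$ into some $c_0(\Delta)$. Its coordinates form a weakly null family in $X$ with dense linear span. At least $\kappa$ of these vectors are non-zero, so Lemma~\ref{uncount} applies to them. Every null system is admissible when $\C=\B$ or $\C\subseteq\W$.
\end{proof}

\begin{remark}
The norms in $(d)$ also satisfy the denting point condition $(b'')$ considered in \cite[Section 3]{BG}. In fact, their w*-denting points are $\tau$-dense in the dual sphere. To see this, work in a norm of $\U(Y)$. Every w*-slice of $B(X^*)$ meets $S(Y)$. Hence the points of $S(Y)$ that lie in a w*-slice of diameter less than $1/n$ form a dense open subset of $S(Y)$. By Baire's theorem, the w*-denting points are norm dense in $S(Y)$, which is $\tau$-dense in $S(X^*)$.
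\end{remark}

\begin{corollary}\label{wcg}
For a WCG space $X$, the following are equivalent:
\begin{enumerate}[(a)]
\item $X$ has an equivalent norm with the MIP.
\item $X$ has an equivalent norm with the UMIP.
\item The norms with the UMIP are residual among the equivalent norms.
\item $\dens X^*=\dens X$.
\end{enumerate}
They hold, in particular, if $X^*$ is separable or $X$ is reflexive.
\end{corollary}

\begin{proof}
Take $\C=\B$. Condition $(c)$ of Theorem~\ref{main} then says that $\dens X^*=\dens X$, so $(a)\implies(d)$. If $(d)$ holds, the proof of that theorem gives an admissible null system for $Y=X^*$. As $\NN(X^*)$ consists of all equivalent norms, Theorem~\ref{generic}$(a)$ and Lemma~\ref{basic}$(c)$ yield $(c)$. The implications $(c)\implies(b)\implies(a)$ are clear.
\end{proof}

\begin{corollary}\label{embed}
Every Banach space $Z$ is isometric to a $1$-complemented subspace of a Banach space with the UMIP.
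\end{corollary}

\begin{proof}
Let $\Gamma$ be an infinite set with $|\Gamma|\ge\dens Z^*$, and let $p_0$ be the norm of $X=Z\oplus_2\ell_2(\Gamma)$. Take $\C=\B$. The unit vector basis of $\ell_2(\Gamma)$ gives an admissible null system for $X^*$, with $E^\perp=Z^*\oplus\{0\}$. Let $p$ be the norm from Theorem~\ref{generic}$(b)$. It has the UMIP. Since $p\le p_0$, we have $p(z,0)\le\|z\|$. Since $p^*=p_0^*$ on $E^\perp$, we have $p(z,u)\ge\|z\|$ for all $(z,u)\in X$. So $z\mapsto(z,0)$ is an isometry, and the projection $(z,u)\mapsto(z,0)$ is contractive.
\end{proof}

\begin{corollary}\label{weak}
On a WCG space, and in particular on a separable space, every equivalent norm is a limit of norms with the strong $\W$-UMIP.
\end{corollary}

\begin{proof}
For any equivalent norm, there is a $1$-norming subspace $Y_0\subseteq X^*$ with $\dens Y_0\le\dens X$. Its unit ball is convex and w*-dense in $B(X^*)$, hence $\tau$-dense when $\C=\W$. So condition $(c)$ of Theorem~\ref{main} holds.
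\end{proof}

\section{Summary}

For a separable space, the picture is as follows. In the diagram, the name of an intersection property means that some equivalent norm has it.
\[
\begin{array}{ccccc}
\mbox{superreflexive} & \overset{\Rightarrow}{\not\Leftarrow} & \mbox{UMIP} & \overset{\Rightarrow}{\not\Leftarrow} & \mbox{strong $\W$-UMIP}\\
 & & \Updownarrow & & \Updownarrow\\
X^*\mbox{ separable} & \Leftrightarrow & \mbox{MIP} & \overset{\Rightarrow}{\not\Leftarrow} & \mbox{strong $\W$-MIP}
\end{array}
\]
The properties in the last column always hold. The vertical equivalence holds for every compatible class.

\subsection*{Examples}
\begin{itemize}
\item By Corollary~\ref{wcg}, $c_0$ has an equivalent norm with the UMIP, and so does every reflexive space that is not superreflexive. Thus the UMIP does not imply reflexivity, and it does not imply superreflexivity even among reflexive spaces.

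\item Corollary~\ref{embed} with $Z=\ell_1$ gives a space with the UMIP that is not Asplund.

\item By Corollary~\ref{weak}, $\ell_1$ has an equivalent norm with the strong $\W$-UMIP. It has none with the MIP. So neither the implication from the UMIP to the strong $\W$-UMIP, nor that from the UMIP to the $\W$-UMIP, can be reversed. These converses were left open in \cite[Section 5]{BG}.

\item The change of norm in Theorem~\ref{main} is necessary for every $\C$. The example is of the kind used for the UMIP in \cite[Proposition 2]{WZ}. Let $X$ be the $\ell_2$-sum of the spaces $X_n=(\mathbb R^2,\|\cdot\|_n)$, $n\ge2$, where $\|\cdot\|_n$ is the $\ell_n$-norm. Its norm is Fr\'echet smooth, so it has the MIP, and hence the strong $\C$-MIP.

Suppose $\del$ satisfies Theorem~\ref{known}$(b)$ for $\e=1/10$. Let $C$ consist of the two coordinate vectors of $X_n$. Let $f=(a,a)\in X_n^*$ have norm one, with $a>0$; then $a\ge1/2$. Choose $x$ with $S(B(X^*),x,\del)\subseteq B_C(f,1/10)$, and $g\in S(X^*)$ with $g(x)=1$. Both coordinates of $g$ in $X_n^*$ exceed $1/4$.

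Take $v=\pm(1/4,-1/4)\in X_n^*$ with $v(x)\ge0$. Adding $v$ does not change the $\ell_1$-norm of the $n$-th component of $g$. Hence $\|g+v\|\le\lambda:=2^{1/n}$. For large $n$, the functional $g'=(g+v)/\lambda$ lies in the slice, and $\|g'-g\|_C\ge1/4-(\lambda-1)>1/5$. This is a contradiction, so $X$ fails the strong $\C$-UMIP.
\end{itemize}

We do not know whether hypotheses $(i)$--$(iii)$ of Theorem~\ref{main} can be dropped from the equivalence of $(a)$ and $(b)$. In particular, we leave open whether every non-separable space with the MIP has an equivalent norm with the UMIP.

\end{document}
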